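\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Proj}{\operatorname{Proj}}
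\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\eu}{\operatorname{eu}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[W-algebras of classical type via quivers]{W-algebras of classical type as quantum Hamiltonian reductions of Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Losev identified the parabolic W-algebras of type $A$ with quantum Hamiltonian reductions attached to quivers. We extend this to all classical Lie algebras and all nilpotent elements. We show that every finite W-algebra of classical type is a reduction of a Weyl algebra by a reductive group, and obtain explicit PBW generators. The corresponding graded statement fails in every exceptional type. We realize all parabolic W-algebras of types $B,C,D$, at all parameters, as GIT reductions. For a dominant integral parameter we also realize them as ordinary reductions at level zero, with the parameter encoded in the dimension vector. The main tool is a quantum version of the removal of a column from a partition.
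\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex reductive group and $e\in\g$ a nilpotent element. The finite W-algebra of $(\g,e)$ quantizes the Slodowy slice at $e$. It is obtained from $U(\g)$ by reduction with respect to a unipotent group. The same operation, applied to differential operators on a flag variety $G/P$, gives a parabolic W-algebra. Another source of quantizations is the reduction of a Weyl algebra by a reductive group. Such algebras are more explicit, because invariant theory supplies their generators.

Losev proved that the two constructions agree in type $A$, \cite[Theorem 5.3.3]{Lo}. Namely, a parabolic W-algebra of $\mathfrak{sl}_N$ is the reduction attached to a framed quiver of type $A$ whose dimension vector satisfies a dominance condition. Zhou, \cite{Zh}, refined this theorem by studying flatness of the moment map. Quiver reductions with non-flat moment maps are treated for Zariski generic parameters in \cite{BL}.

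Our subject is the other classical types. There the natural quivers carry orthogonal and symplectic groups at alternate vertices. The Lie algebras of these groups have no invariant characters. So the quiver provides no quantization parameters and no stability conditions, and the period map argument of \cite{Lo} is not available. We compare the algebras directly. The results are as follows.

1) In every classical type and for every dimension vector, the reduction attached to a framed quiver is the Whittaker reduction of the one attached to a quiver framed only at its first vertex (Theorem \ref{Thm:compare}). No flatness is assumed. In type $A$ this deduces Losev's theorem from its case $e=0$.

2) The whole W-algebra of any nilpotent element in a classical Lie algebra is a reduction of a Weyl algebra by a reductive group. The entries of certain Gram matrices are PBW generators. No exceptional Lie algebra has such a graded realization for all $e$ (Theorem \ref{Thm:W}).

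3) Every parabolic W-algebra of type $B$, $C$ or $D$ is the algebra of global sections of a GIT quantum reduction, in which the last vertex of the quiver carries a flag (Theorem \ref{Thm:GIT}). Like Losev's isomorphism, this one is graded and linear over the whole parameter algebra.

4) For a dominant integral parameter neither the flag nor GIT is needed. The parabolic W-algebra is then the reduction at level zero attached to an orthosymplectic quiver, and the parameter enters through the dimensions (Theorem \ref{Thm:zero}).

We do not obtain 4) for non-integral parameters, and we do not give the relations among the generators in 2) in closed form.

Let us describe the closest earlier work. The commutative picture goes back to Kraft and Procesi, \cite{KP}, and, in type $A$, to Maffei, \cite{Ma}. Orthosymplectic quivers for Slodowy slices are familiar in physics, see \cite{CHK}. Li, \cite{Li}, realized classical Slodowy varieties as fixed loci in Nakajima varieties. Column removal is closely related to the Hanany--Witten transition for bow varieties, \cite{NT}, \cite{HR}, and we claim no novelty for its commutative form. On the quantum side, Brylinski, \cite{Br}, quantized the Kraft--Procesi construction of orbit closures, which corresponds to $e=0$. Gomez and Zhu, \cite{GZ}, \cite{Zhu}, computed the generalized Whittaker models of theta lifts over local fields. Our Proposition \ref{Prop:column} is an analog of their theorem for algebras, and the descent of $e$ that we use is theirs. The proof is different. Finally, \cite{LPTTW} presents the W-algebras of even nilpotent elements in types $B,C$, and of elements with two Jordan blocks in type $D$, as truncated shifted twisted Yangians. Our realization covers all nilpotent elements.

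\subsection{Content of the paper}
Section \ref{S_red} collects standard facts on reduction. In Section \ref{S_main} we introduce the quivers and the parabolic W-algebras and state the main theorems. Section \ref{S_column} contains the column removal and the proofs of Theorems \ref{Thm:compare} and \ref{Thm:W}. These results reduce Theorems \ref{Thm:GIT} and \ref{Thm:zero} to the case $e=0$, which is treated in Section \ref{S_parab}.

\subsection{Conventions and notation}
We work over $\C$. Orthogonal groups are full orthogonal groups, so reductive groups may be disconnected. The variable $h$ has degree $2$, and tensor products of $\C[h]$-algebras are taken over $\C[h]$. The algebra $U_h(\g)$ is generated by $\g$ in degree $2$, with $\xi\eta-\eta\xi=h[\xi,\eta]$. For a symplectic vector space $E$, we write $\A_h(E)$ for the homogenized Weyl algebra, generated by $E^*$ in degree $1$. Its quantum comoment maps are Weyl symmetrizations of the quadratic Hamiltonians, unless a shift is mentioned. We drop the subscript $h$ when $h=1$.

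We often use the following form of the graded Nakayama lemma. Let a homogeneous map of graded $\C[h]$-modules, both bounded below, be bijective modulo $h$. If the target has no $h$-torsion, then the map is bijective.

\section{Hamiltonian reduction}\label{S_red}

\subsection{Reduction by reductive groups}
Let $G$ be reductive. A \emph{$G$-bimodule} is a graded $G$-equivariant $U_h(\g)$-bimodule $B$, with rational $G$-action and central $h$, such that $\xi b-b\xi=h\,\xi.b$ for $\xi\in\g$. It is the union of its finitely generated sub-bimodules. Each of these is the cokernel of a map between bimodules of the form $L\otimes U_h(\g)$, where $L$ is a finite dimensional graded $G$-module.

A \emph{Hamiltonian $G$-algebra} is a graded $\C[h]$-algebra $\mathcal A$ with a $G$-action and a homomorphism $\Phi:U_h(\g)\to\mathcal A$ that make it a $G$-bimodule. We allow $h$-torsion. Its reduction is $\mathcal A\red G=(\mathcal A/\mathcal A\Phi(\g))^G$. For a $G$-stable two-sided ideal $I\subset U_h(\g)$ we have
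\begin{equation}\label{eq:leftright}
(\mathcal A\Phi(I))^G=(\Phi(I)\mathcal A)^G.
\end{equation}
Indeed, $[\Phi(u),a]$ lies in $\g.\mathcal A$ for all $u,a$, and the averaging operator kills this space.

The opposite algebra $\mathcal A^{op}$ is Hamiltonian, with comoment map $-\Phi$ on $\g$. By (\ref{eq:leftright}), reduction commutes with passing to the opposite algebra, and
$$(\B^{op}\otimes\mathcal A)\red G=(\B\otimes_{U_h(\g)}\mathcal A)^G$$
for Hamiltonian algebras $\mathcal A,\B$. Multiplying the generators by $\sqrt{-1}$ gives an isomorphism $\A_h(E)^{op}\cong\A_h(E)$ of Hamiltonian algebras.

\subsection{Whittaker reduction}
Identify $\g$ with $\g^*$ by an invariant form. Include $e$ in an $\mathfrak{sl}_2$-triple $(e,[e,f],f)$, and let $\gamma$ be the cocharacter of $[e,f]$. We write $X(j)$ for the $\gamma$-weight spaces in a $G$-module $X$. Let $\chi\in\g^*$ correspond to $e$, and set
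$$S=e+\g^f,\quad \n=\g(\le-1),\quad \m=\g(\le-2),\quad \m_\chi=\{\xi-\chi(\xi):\xi\in\m\}.$$
Put $N=\exp\n$. By \cite{GG}, the map $N\times S\to e+\g(\le1)$ is an isomorphism, and $G\times S\to\g$ is smooth.

For a $G$-bimodule $B$ put
$$\Wh_e(B)=(B/B\m_\chi)^N.$$
This space carries the Kazhdan grading, in which an element of degree $i$ and weight $j$ has degree $i+j$. It is an algebra when $B$ is a Hamiltonian algebra. The homogenized W-algebra is $\W_h=\Wh_e(U_h(\g))$. Rescaling $e$ changes $\Wh_e$ only by an isomorphism induced by $\gamma$.

A \emph{Whittaker module} is a $U_h(\g)$-module $X$, Kazhdan graded and bounded below, with a compatible rational $N$-action such that $(\xi-\chi(\xi))x=h\,\xi.x$ for $\xi\in\m$. These modules form an abelian category. It contains $B/B\m_\chi$ for every finitely generated $B$. The next lemma is standard, compare \cite{GG}, \cite{Gi}.

\begin{Lem}\label{Lem:Wh}
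\begin{enumerate}
\item The functor $X\mapsto X^N$ is exact on Whittaker modules, and $X^N/hX^N=(X/hX)\otimes_{\C[\g]}\C[S]$.
\item The functor $\Wh_e$ is right exact, and commutes with direct limits and with setting $h=1$. If $B$ has no $h$-torsion, then neither does $\Wh_e(B)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Each $h^jX/h^{j+1}X$ is an $N$-equivariant $\C[N\times S]$-module, so it has no higher $\n$-cohomology. The $h$-adic filtration on the Chevalley complex of $X$ is finite in every degree. Hence $H^{>0}(\n,X)=0$. This gives (1) and the first sentence of (2), since $h-1$ is injective on graded modules. As $B/hB$ is $G$-equivariant and $G\times(e+\g(\le1))\to\g$ is smooth, $B/hB$ has no higher Koszul homology with respect to $\m_\chi$. This gives the last claim.
\end{proof}

Let $Q\subset G$ be the centralizer of the triple. The space $\g(-1)$ is symplectic for the form $\chi([\cdot,\cdot])$, and it generates a Weyl algebra modulo $\m_\chi$. Let $\kappa$ be the comoment map for the action of $Q$ on this Weyl algebra. If $\mathcal A$ is a Hamiltonian $G$-algebra, then $\Wh_e(\mathcal A)$ is a Hamiltonian $Q$-algebra with comoment map
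$$\Psi(\xi)=\xi-\kappa(\xi),$$
see \cite[Section 2]{Pr}. Modulo $h$, the element $\Psi(\xi)$ is the restriction of $\xi$ to $S$.

\section{Quivers and W-algebras}\label{S_main}

\subsection{Classical groups and quivers}
By a \emph{space of sign} $\epsilon=\pm1$ we mean a vector space with a non-degenerate $\epsilon$-symmetric form. To include type $A$, we also consider the \emph{linear case}. In that case a space is a free $\C\times\C$-module with a non-degenerate $\epsilon$-Hermitian form for the involution exchanging the factors. Maps are then $\C\times\C$-linear, and dimensions and ranks are taken over $\C\times\C$. The isometry group $G(V)$ is orthogonal, symplectic or, in the linear case, general linear. Its Lie algebra is $\g(V)$.

Let $V,V'$ have opposite signs. For $x\in E=\Hom(V,V')$ define $x^*$ by $(xv,v')=(v,x^*v')$. The form $\omega(x,y)=\tr(x^*y)$ on $E$ is symplectic. After identifying the Lie algebras with their duals by suitable multiples of the trace forms, the moment maps for $G(V)$ and $G(V')$ are
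$$\mu(x)=x^*x,\qquad \mu'(x)=xx^*.$$
We use the fundamental theorems of invariant theory, \cite{GW}: the map $\mu^*:\C[\g(V)]\to\C[E]^{G(V')}$ is surjective, and it is bijective if $\dim V'\ge\dim V$, or if $V'$ is symplectic and $\dim V'=\dim V-1$.

From now on $V$ has sign $\epsilon$ and dimension $\nu$, and $G=G(V)$. Let $e\in\g$ satisfy $e^n=0$, where $n\ge1$. Let $D_i$ be the multiplicity space of the $i$-dimensional simple $\mathfrak{sl}_2$-module in $V$. It has sign $(-1)^{i-1}\epsilon$, and $d_i=\dim D_i$ is the number of Jordan blocks of size $i$.

Choose spaces $V_1,\dots,V_n$, where $V_i$ has sign $(-1)^i\epsilon$ and dimension $v_i\ge0$. With $V_0=0$, put
$$R(\vv,\dd)=\bigoplus_{i=1}^n\Hom(V_{i-1}\oplus D_i,V_i),\qquad K=\prod_{i=1}^nG(V_i).$$
We write points of $R(\vv,\dd)$ as collections of maps $x_i:V_{i-1}\to V_i$ and $p_i:D_i\to V_i$. In the linear case this is the representation space of the doubled framed quiver of type $A_n$.

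For a Hamiltonian $G(V_n)$-algebra $\B$ set
$$\R(\vv,\dd;\B)=\bigl(\A_h(R(\vv,\dd))\otimes\B\bigr)\red K.$$
For $\B=\C[h]$ this is the usual reduction at level zero. For $\B=U_h(\g(V_n))$ it is
\begin{equation}\label{eq:partial}
\bigl(\A_h(R(\vv,\dd))/\A_h(R(\vv,\dd))\Phi(\kf_{<n})\bigr)^K,\qquad \kf_{<n}=\bigoplus_{i<n}\g(V_i).
\end{equation}

Finally, put
$$\tilde v_i=v_i+\rk e^i,\qquad \tilde\dd=(\nu,0,\dots,0).$$
The form $(v,e^iw)$ on $V/\ker e^i$ is non-degenerate of sign $(-1)^i\epsilon$. So there are spaces $\tilde V_i$ of this sign and of dimension $\tilde v_i$. We take $\tilde V_0=V$ and $\tilde V_n=V_n$. Then $\R(\tilde\vv,\tilde\dd;\B)$ is a Hamiltonian $G$-algebra that depends on $e$ only through $\tilde\vv$.

\subsection{Parabolic W-algebras}\label{SS_parab}
Here $V$ is orthogonal or symplectic and $\g$ is semisimple. Fix $0=b_0<b_1<\dots<b_k\le\nu/2$, and put $a_j=b_j-b_{j-1}$. Let $\Fl(V)=G/P$ be the variety of isotropic flags $F_1\subset\dots\subset F_k$ with $\dim F_j=b_j$. In the orthogonal case we assume $\nu-2b_k\ne2$. Every proper parabolic subalgebra of $\g$ still arises in this way. If $V$ is orthogonal and $\nu=2b_k$, then $\Fl(V)$ has two components. The algebras below are then products of the algebras that \cite{Lo} attaches to the components.

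Choosing a nonzero vector in each line $\det(F_j/F_{j-1})$ defines a torsor $\hat\Fl(V)=G/P_0$ over $\Fl(V)$ for the torus $T=(\C^\times)^k$. Let $\af=\operatorname{Lie}T$, and let $\eu_1,\dots,\eu_k$ be the Euler vector fields. Functions of multidegree $\lambda$ are the sections of
$$\Lb_\lambda=\bigotimes_j\det(F_j/F_{j-1})^{-\lambda_j}.$$
The bundle $\Lb=\Lb_\theta$ with $\theta=(k,k-1,\dots,1)$ is ample. Let $\D_m(V)$ be the space of global homogenized differential operators on $\hat\Fl(V)$ of multidegree $m\theta$. Then $\D_\bullet(V)=\bigoplus_{m\ge0}\D_m(V)$ is a Hamiltonian $G$-algebra.

Following \cite[Subsection 5.2]{Lo}, the parabolic W-algebra is
$$\W^P_{h,\af}=\Wh_e(\D_0(V)).$$
It is a $\C[\af^*][h]$-algebra via the elements
$$\eu_j+h\rho_j,\qquad \rho_j=\tfrac12(\nu-2b_j+a_j-\epsilon).$$
For an integral $\lambda$, let $\W^P_\lambda$ be the Whittaker reduction, at $h=1$, of the algebra $D(\Fl(V),\Lb_\lambda)$ of differential operators on $\Lb_\lambda$. The universal Slodowy variety is $\tilde S(e,P)=X(V)\times_\g S$, where $X(V)=T^*\hat\Fl(V)/T=G\times^P\p_0^\perp$.

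We also need GIT reductions. Let $\Sg=\bigoplus_{m\ge0}\Sg_m$ be a $\C[h]$-algebra such that $\Sg/h\Sg$ is commutative and finitely generated. It defines a sheaf of algebras on $\Proj(\Sg/h\Sg)$. The sections over $\{s\ne0\}$ are $\varprojlim_j(\Sg/h^j\Sg)[s^{-1}]_0$, and the sheaf depends only on the $\Sg_m$ with $m\gg0$. For $\Sg=\R(\vv,\dd;\D_\bullet(V_n))$ the underlying scheme is the GIT Hamiltonian reduction
$$\mathfrak M^\theta=(R(\vv,\dd)\times X(V_n))\red^\theta K,$$
and the sheaf, denoted by $\R^\theta$, is the corresponding quantum reduction.

\subsection{Main theorems}

\begin{Thm}\label{Thm:compare}
For every classical group $G$, all $e$ and $\vv$, and every $\B$, there is an isomorphism of graded algebras
$$\R(\vv,\dd;\B)\cong\Wh_e\bigl(\R(\tilde\vv,\tilde\dd;\B)\bigr).$$
It is induced by an isomorphism of functors of the $G(V_n)$-bimodule $\B$. In the linear case it remains valid if, on both sides, the comoment map at each vertex $i$ is shifted by $\zeta_i\tr$, where the $\zeta_i\in\B$ are central invariant elements of degree $2$.
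\end{Thm}

In the linear case, the choice $\B=\C[\zeta_1,\dots,\zeta_n][h]$ gives the algebras of \cite[Theorem 5.3.3]{Lo}.

For $1\le l\le n$, a point of $R(\vv,\dd)$ defines a map
$$y_l:\bigoplus_{i\ge l}D_i\to V_l,\qquad y_l|_{D_i}=x_{l+1}^*\cdots x_i^*p_i.$$
The entries of the Gram matrix of $y_l$ are $K$-invariant polynomials. Outside the linear case this matrix is symmetric or skew-symmetric, and we keep only its independent entries.

\begin{Thm}\label{Thm:W}
Let $G$ be classical and $e$ arbitrary. Put $v_i=\dim\ker e^i$, or $v_i=\dim\ker e^i-1$ if $V$ is orthogonal of odd dimension.
\begin{enumerate}
\item The graded $\C[h]$-algebra $\W_h$ is isomorphic to the reduction (\ref{eq:partial}).
\item The ordered monomials in the Weyl symmetrizations of the entries of the Gram matrices of $y_1,\dots,y_n$ form a $\C[h]$-basis of this algebra.
\end{enumerate}
In contrast, if $\g$ is an exceptional simple Lie algebra, then its W-algebra $U_h(\g)$ at $e=0$ is not isomorphic, as a graded $\C[h]$-algebra, to any $(\A_h(E)/\A_h(E)\Phi(\kf_0))^K$. Here $E$ is any symplectic module over any reductive group $K$, the subspace $\kf_0\subset\kf$ is $K$-stable, and $\Phi$ may be shifted by a character.
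\end{Thm}

In the next two theorems $V$ and $P$ are as in Subsection \ref{SS_parab}. We assume $e\in G\p^\perp$, since otherwise the parabolic W-algebras are zero.

\begin{Thm}\label{Thm:GIT}
Put $v_i=2b_k-\rk e^i$. There is a $\C^\times$-equivariant isomorphism $\mathfrak M^\theta\cong\tilde S(e,P)$ over $\af^*$. The algebra of $\C^\times$-finite global sections of $\R^\theta$ is isomorphic to $\W^P_{h,\af}$ as a graded $\C[\af^*][h]$-algebra.
\end{Thm}

\begin{Thm}\label{Thm:zero}
Let $\lambda_1\ge\dots\ge\lambda_k\ge0$ be integers, with $\lambda_k>0$ if $V$ is orthogonal and $\nu=2b_k$. Take $n=2k+1$ and
$$\tilde v_{2j-1}=2\lambda_j+4\rho_j,\quad \tilde v_{2j}=\nu-2b_j\quad(1\le j\le k),\qquad \tilde v_{2k+1}=0.$$
Then $e^n=0$, the numbers $v_i=\tilde v_i-\rk e^i$ are non-negative, and
$$\W^P_\lambda\cong\A(R(\vv,\dd))\red K.$$
\end{Thm}

\begin{Ex}
Let $\g=\mathfrak{sp}_4$, let $P$ be a Borel subgroup, and let $e$ have Jordan type $(2,2)$. Then $\W^P_\lambda$ is the reduction attached to the chain of groups $\mathrm O(2\lambda_1+6)$, $\mathrm{Sp}(2)$, $\mathrm O(2\lambda_2+4)$, with a two-dimensional framing at the middle vertex.
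\end{Ex}

\section{Removing a column}\label{S_column}

Theorem \ref{Thm:compare} will be proved one vertex at a time. We first describe a subvariety $Z_0$ that maps isomorphically to both classical reductions involved in one step. Then we construct a module that relates the two quantum reductions.

\subsection{Classical level}
Equip $V^\flat=V/\ker e$ with the form $(v,ew)$. Take any space $C$ of sign $-\epsilon$, and put
$$V'=V^\flat\oplus C,\qquad G'=G(V'),\qquad H=G(C),\qquad E=\Hom(V,V').$$
Let $x_0\in E$ be the projection onto $V^\flat$. Then $x_0^*x_0=e$. The element $e'=x_0x_0^*$ is induced by $e$ on $V^\flat$ and is zero on $C$. Its Jordan multiplicity spaces are $D_1'=C\oplus D_2$ and $D_i'=D_{i+1}$ for $i>1$.

Give the image of $V(j)$ weight $j+1$, and give $C$ weight $0$. This is the grading of an $\mathfrak{sl}_2$-triple containing $e'$, which we fix. Objects attached to $(G',e')$ carry primes. Weights in $E$ refer to the pair $(\gamma,\gamma')$, so $x_0\in E(1)$.

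The stabilizer of $x_0$ in $G'$ is $H$. The group $G(D_1)\subset Q$ also fixes $x_0$. We regard $E^\circ=\Hom(D_1,C)$ as a subspace of $E(0)$. Differentials of $\mu,\mu'$ are taken at $x_0$. Put
$$\T=\{y\in E: d\mu(y)\in\g^f,\ d\mu'(y)\in\g'^{f'}\}.$$

\begin{Lem}\label{Lem:linear}
There is a graded orthogonal decomposition into symplectic subspaces
$$E=[\g,f].x_0\oplus[\g',f'].x_0\oplus\T,$$
and $\T(\ge1)=\g'^{e'}.x_0$, $\T(0)=E^\circ$. In particular,
\begin{equation}\label{eq:E0}
E(0)=\g(-1).x_0\oplus\g'(-1).x_0\oplus E^\circ.
\end{equation}
\end{Lem}
\begin{proof}
The pull-back of $\omega$ to $[\g,f]\oplus[\g',f']$ is, up to sign, the Kirillov form at $(e,e')$, which is non-degenerate there. By the defining property of moment maps, $\T$ is the orthogonal complement of the image. This gives the decomposition.

The maps $d\mu,d\mu'$ raise weights by $1$, while $\g^f,\g'^{f'}$ have non-positive weights. So $\T(\ge0)\subset\ker d\mu\cap\ker d\mu'$. We compute this intersection.

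Write $y=y^\flat+y_C$ according to $V'=V^\flat\oplus C$. The equation $d\mu(y)=0$ means $(x_0v,y^\flat w)+(y^\flat v,x_0w)=0$ for all $v,w$. Taking $w\in\ker e$, we see that $y^\flat$ factors through $x_0$. Hence $y^\flat=\xi x_0$ with $\xi\in\g(V^\flat)$. Then
$$d\mu'(y)=[\xi,e']+y_Cx_0^*+x_0y_C^*.$$
The three terms lie in different blocks. So this vanishes exactly when $[\xi,e']=0$ and $y_C(eV)=0$.

Since $\ker e\subset D_1\oplus eV$, such a $y_C$ is the sum of an element of $E^\circ$ and a map $\eta x_0$, where $\eta:V^\flat\to C$ satisfies $\eta e'=0$. Here $\eta x_0=(\eta-\eta^*)x_0$ and $\eta-\eta^*\in\g'^{e'}$. Therefore
$$\ker d\mu\cap\ker d\mu'=\g'^{e'}.x_0\oplus E^\circ.$$
This space lies in $\T$. Its first summand has positive weights and its second has weight $0$. The lemma follows.
\end{proof}

Define the schemes
$$Y=\mu^{-1}(S),\qquad Z=x_0+E(\le0),\qquad Z_0=Z\cap Y\cap\mu'^{-1}(S').$$
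The scheme $Y$ is smooth, because $S$ is transversal to the adjoint orbits. The affine space $Z$ is $N\times N'$-stable, and $(\mu,\mu')$ maps it to $(e+\g(\le1))\times(e'+\g'(\le1))$. Hence $Z\cong N\times N'\times Z_0$, so $Z_0$ is smooth. Its tangent space at $x_0$ is $\T(\le0)$. The action $t.x=t^{-1}\gamma'(t)x\gamma(t)^{-1}$ of $\C^\times$ preserves $Y$ and contracts $Z_0$ to $x_0$.

\begin{Lem}\label{Lem:slice}
\begin{enumerate}
\item The natural map $G'\times^HZ_0\to Y$ is an isomorphism.
\item Let $z_0$ be the weight $0$ component of $z$. The map $z\mapsto(\mu'(z),z_0)$ is an isomorphism $Z_0\to S'\times_{\h^*}E^\circ$. The fiber product is formed using the moment maps for $H$.
\end{enumerate}
\end{Lem}
\begin{proof}
We use the following case of Luna's fundamental lemma, \cite{Lu}. Let a reductive group act on two smooth affine varieties, each with a unique closed orbit. An equivariant morphism that identifies the closed orbits and is \'etale along them is an isomorphism.

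(1) The group is $G'\rtimes\C^\times$. In the source the only closed orbit is $G'/H$. The quotient $Y/\!/G'$ embeds in $S$, so it is contracted to a point. Hence $Y$ has a unique closed orbit. By Witt's theorem,
$$G'x_0=\{x:\ x^*x=e,\ x(\ker e)=0\}.$$
This set is closed and $\C^\times$-stable, so it is that orbit. The differential at $x_0$ is the map
$$\g'/\h\oplus\T(\le0)\to T_{x_0}Y=[\g',f'].x_0\oplus\T.$$
It is bijective by Lemma \ref{Lem:linear}, since $\g'=[\g',f']\oplus\g'^{e'}$.

(2) For $z\in Z_0$, the weight $1$ components of $\mu(z)$ and $\mu'(z)$ vanish. They are $d\mu(z_0)$ and $d\mu'(z_0)$, so $z_0\in E^\circ$. The block of $zz^*$ in $\End(C)$ is $z_0z_0^*$, because $x_0$ has no component in $C$. So the map is well defined.

Since $S'\cong(\g'^{e'})^*$, the target is an affine space, contracted to $(e',0)$. Its tangent space there is $(\g'^{e'}/\h)^*\oplus E^\circ$. The form $\omega$ pairs $\T(\le-1)$ perfectly with $\T(\ge1)\cong\g'^{e'}/\h$. Hence the differential at $x_0$ is bijective, and we apply Luna's lemma to $\C^\times$.
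\end{proof}

\subsection{Quantum level}
Write $\A_h=\A_h(E)$ and $U'=U_h(\g')$. Let $J\subset\A_h$ be the space of affine linear functions vanishing on $Z$. It is spanned by the elements $\ell-\ell(x_0)$ with $\ell\in E^*(\le-1)$. These commute with each other and with $\A_h(E(0))$. Put
$$\M=\A_h/\A_hJ,$$
and let $\one\in\M$ be the image of $1$.

The module $\M$ is Kazhdan graded, bounded below and free over $\C[h]$, and $\M/h\M=\C[Z]$. It carries actions of $N\times N'$ and of $G(D_1)\times H$, as well as a right action of $\A_h(E(0))$. Let $\Phi^\circ$ be the comoment map for $G(D_1)\times H$ acting on $E^\circ$.

\begin{Lem}\label{Lem:M}
\begin{enumerate}
\item $\m_\chi\one=\m'_{\chi'}\one=0$. So $\M$ is a Whittaker module for $G\times G'$.
\item The elements of $\one\A_h(E^\circ)$ are $N\times N'$-invariant.
\item We have $\Psi(\xi)\one=\one\Phi^\circ(\xi)$ for $\xi\in\g(D_1)$, and $\Psi'(\xi)\one=\one\Phi^\circ(\xi)$ for $\xi\in\h$.
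\end{enumerate}
\end{Lem}
\begin{proof}
Let $\xi\in\g\oplus\g'$ have weight $-j<0$. Then $\Phi(\xi)$ is a sum of products $\ell_1\ell_2$ of commuting linear functions, where $\ell_2$ has negative weight and its weight is at most that of $\ell_1$. We have $\ell_1\ell_2\one=\ell_2(x_0)\ell_1\one$, and $\ell_2(x_0)=0$ unless $\ell_2$ has weight $-1$. For $j\ge2$ this gives $\Phi(\xi)\one=(\chi,\chi')(\xi)\one$, which is (1). For $j=1$ it gives
\begin{equation}\label{eq:minus1}
\Phi(\xi)\one=\one\ell_\xi,
\end{equation}
where $\ell_\xi\in E(0)^*$ is the differential of the Hamiltonian of $\xi$ at $x_0$.

Let $\ell\in(E^\circ)^*$ and $\xi\in\n\oplus\n'$. The function $\xi.\ell$ has negative weights, and it vanishes at $x_0$ by (\ref{eq:E0}). So it lies in $J$. As $J$ commutes with $\A_h(E^\circ)$, (2) follows.

Now let $\xi\in\g(D_1)$. Write $\Phi(\xi)$ as the sum of its parts for $E(0)$ and for the spaces $E(j)\oplus E(-j)$, $j>0$. In the latter parts, move the factors of negative weight to the right. This produces multiples of $h\tr(\xi|_{E(j)})$. These vanish, because $E(j)$ and $E(-j)$ are dual and, by $\mathfrak{sl}_2$-theory, isomorphic as $Q\times Q'$-modules. The reordered parts kill $\one$, because $\xi.x_0=0$.

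So $\Phi(\xi)$ acts on $\one$ as the comoment map of $E(0)$, which is a sum of three terms according to (\ref{eq:E0}). The second term is zero. The first acts as $\kappa(\xi)$, because by (\ref{eq:minus1}) the map $\eta\mapsto\ell_\eta$ equivariantly identifies the Weyl algebra of $\g(-1)$ with $\A_h(\g(-1).x_0)$. The third term is $\Phi^\circ(\xi)$. This proves (3) for $\g(D_1)$. For $\h$ the first two terms exchange roles.
\end{proof}

For a $G'$-bimodule $B$ put
$$\Theta(B)=(B\otimes_{U'}\A_h)^{G'}.$$
This is a $G$-bimodule. If $B=\B$ is a Hamiltonian algebra, then $\Theta(\B)=(\B^{op}\otimes\A_h)\red G'$.

\begin{Prop}\label{Prop:column}
There is an isomorphism, functorial in $B$,
$$\Wh_e(\Theta(B))\cong\bigl(\Wh_{e'}(B)\otimes_{U_h(\h)}\A_h(E^\circ)\bigr)^H.$$
For a Hamiltonian algebra $\B$ it is an isomorphism of Hamiltonian $G(D_1)$-algebras
$$\Wh_e(\Theta(\B))\cong\bigl(\Wh_{e'}(\B)^{op}\otimes\A_h(E^\circ)\bigr)\red H.$$
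\end{Prop}
\begin{proof}
\emph{Step 1.} Consider the homogeneous maps
$$\Wh_e(\Theta(B))\xrightarrow{\ \mathsf r\ }(B\otimes_{U'}\M)^{N\times N'H}\xleftarrow{\ \mathsf s\ }\bigl(\Wh_{e'}(B)\otimes_{U_h(\h)}\A_h(E^\circ)\bigr)^H.$$
The map $\mathsf r$ is induced by the projection $\A_h\to\M$, and $\mathsf s(b\otimes a)=b\otimes\one a$. Lemma \ref{Lem:M}(1) shows that $\mathsf r$ is well defined. The three parts of that lemma show the same for $\mathsf s$.

All three functors commute with direct limits. They are right exact on finitely generated bimodules by Lemma \ref{Lem:Wh}. For the middle functor, note that $B\otimes_{U'}\M$ is a Whittaker module for $G\times G'$, with $\g'$ acting by left multiplication on $B$. So it suffices to prove that $\mathsf r$ and $\mathsf s$ are bijective for $B=L\otimes U'$.

\emph{Step 2.} For this $B$, the $G$-bimodule $\Theta(B)=(L\otimes\A_h)^{G'}$ is finitely generated, by invariant theory. Thus all three spaces are bounded below. The middle one lies in $L\otimes\M$, so it has no $h$-torsion. By Lemma \ref{Lem:Wh}, modulo $h$ our diagram becomes
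$$(L\otimes\C[Y])^{G'}\longrightarrow(L\otimes\C[Z_0])^H\longleftarrow(L\otimes\C[S'\times_{\h^*}E^\circ])^H.$$
The arrows are the pull-backs along the maps of Lemma \ref{Lem:slice}, so they are bijective. By the Nakayama lemma, $\mathsf r$ and $\mathsf s$ are bijective.

\emph{Step 3.} Let $\B$ be a Hamiltonian algebra, and put $\mathcal C=\B^{op}\otimes\A_h$. Then
$$\B\otimes_{U'}\M=\mathcal C/(\Phi(\g')\mathcal C+\mathcal CJ).$$
The algebra $\mathcal C^{G'}$ acts on this space from the left. The algebra $\B^{op}\otimes\A_h(E^\circ)$ acts from the right, and the two actions commute. In terms of representatives, $\mathsf r(w)=w\one$ and $\mathsf s(c)=\one c$.

If $w_1\one=\one c_1$ and $w_2\one=\one c_2$, then $w_1w_2\one=w_1\one c_2=\one c_1c_2$. So $\mathsf s^{-1}\mathsf r$ is multiplicative. It is $G(D_1)$-equivariant by construction. It matches the comoment maps by Lemma \ref{Lem:M}(3).
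\end{proof}

\subsection{Proofs of Theorems \ref{Thm:compare} and \ref{Thm:W}}

\begin{proof}[Proof of Theorem \ref{Thm:compare}]
We prove by induction on $n$ that there is an isomorphism of Hamiltonian $G(D_1)$-algebras. For $n=1$ we have $e=0$, and the two sides coincide.

For $n>1$ take $C=V_1$, so that $V'=\tilde V_1$. Put $\vv'=(v_2,\dots,v_n)$ and $\dd'=(v_1+d_2,d_3,\dots,d_n)$. Then $\dd'$ is the framing attached to $e'$. Since $\rk e'^i=\rk e^{i+1}$ for $i\ge1$, we have $\tilde\vv'=(\tilde v_2,\dots,\tilde v_n)$. Reduction in stages gives
\begin{align*}
\R(\tilde\vv,\tilde\dd;\B)&=\Theta\bigl(\R(\tilde\vv',\tilde\dd';\B^{op})\bigr),\\
\R(\vv,\dd;\B)&=\bigl(\R(\vv',\dd';\B^{op})^{op}\otimes\A_h(E^\circ)\bigr)\red H.
\end{align*}
By induction, $\Wh_{e'}(\R(\tilde\vv',\tilde\dd';\B^{op}))\cong\R(\vv',\dd';\B^{op})$ as Hamiltonian algebras for $G(D_1')\supset H$. Proposition \ref{Prop:column} completes the step, and all the maps are functorial in $\B$.

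In the linear case, shifting the comoment map of a $G'$-algebra by $\zeta\tr$ does not change its Whittaker reduction, and it shifts $\Psi'|_\h$ by $\zeta\tr$. So the same induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:W}]
(1) All $\tilde v_i$ with $i\ge1$ equal $\nu$, or all equal $\nu-1$ in the odd orthogonal case. By the fundamental theorems and the Nakayama lemma,
$$\Theta\bigl(U_h(\g(\tilde V_i))\bigr)=\A_h(\Hom(\tilde V_{i-1},\tilde V_i))^{G(\tilde V_i)}=U_h(\g(\tilde V_{i-1})).$$
Also $U_h^{op}\cong U_h$ as Hamiltonian algebras. Hence $\R(\tilde\vv,\tilde\dd;U_h(\g(V_n)))=U_h(\g)$, and Theorem \ref{Thm:compare} gives (1).

(2) Modulo $h$, the algebra (\ref{eq:partial}) is a quotient of $\C[R(\vv,\dd)]^K$. The latter is generated by the traces of closed paths in the $x_i,x_i^*$, and by the entries of the maps $p_j^*wp_i$, where $w$ is a path. In the quotient we have the relations
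$$x_{i+1}^*x_{i+1}=x_ix_i^*+p_ip_i^*\qquad(i<n),$$
with $x_1=0$.

Use these relations to lower the peaks of a path. Each step decreases the sum of the vertices visited, so the process stops. In a closed path there is always a peak, and so its trace becomes a combination of entries of maps $p_j^*wp_i$. In such an entry, the terms containing $p_lp_l^*$ are sums of products of entries of smaller degree. Modulo such products, the entry becomes zero or an entry of $p_j^*x_j\cdots x_{l+1}x_{l+1}^*\cdots x_i^*p_i$. Up to sign, this is a Gram entry of $y_l$. So the Gram entries generate $\W_h/h\W_h=\C[S]$.

Put $c_l=\sum_{i\ge l}d_i$. The number of these generators is $\sum_lc_l^2$ in the linear case, and $\frac12\sum_lc_l(c_l+(-1)^l\epsilon)$ otherwise. This is $\dim\g^e=\dim S$, see \cite[Section 6.1]{CM}. So they are algebraically independent. Since $\W_h$ has no $h$-torsion, (2) follows.

Finally, suppose that $U_h(\g)\cong(\A_h(E)/\A_h(E)\Phi(\kf_0))^K$ with $\g$ simple. Consider the components of degree $2$ modulo $h$, with the bracket $\frac1h[\cdot,\cdot]$. We find that $\g$ is a quotient of the Lie algebra $\mathfrak{sp}(E)^K$. The latter is a product of general linear, orthogonal and symplectic Lie algebras. So $\g$ is classical.
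\end{proof}

\section{Parabolic W-algebras}\label{S_parab}

In this section all spaces are orthogonal or symplectic.

\subsection{Quantizations of Slodowy varieties}
The variety $X(V)$ has trivial canonical bundle. Its map to $\g$ is projective and generically finite onto the image. By the Grauert--Riemenschneider theorem, $\Lb^m$ has no higher cohomology on $X(V)$ for $m\ge0$. Hence
\begin{equation}\label{eq:Dm}
\D_m(V)/h\D_m(V)=\Gamma(X(V),\Lb^m).
\end{equation}
All of this, like the definitions of $\Fl(V)$ and $\D_\bullet(V)$, makes sense for any $V$ with $\dim V\ge2b_k$.

The next statement is an algebraic form of Kudla's induction principle, \cite{Ku}.

\begin{Prop}\label{Prop:flags}
Let $V,V'$ have opposite signs, with $\nu=\dim V\ge\dim V'=2b_k$, and put $E=\Hom(V,V')$. There is a homomorphism of Hamiltonian $G$-algebras
$$\pi:(\A_h(E)\otimes\D_\bullet(V'))\red G'\to\D_\bullet(V)$$
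that is bijective on the $m$-th components for $m\gg0$. It maps $\eu_j'+h\rho_j'$ to $\eu_j+h\rho_j$. It is homogeneous once the degrees in $\D_m(V)$ are shifted by $m\sum_jb_j$.
\end{Prop}
\begin{proof}
\emph{Step 1.} We construct $\pi$. Fix a point of $\hat\Fl(V')$, with stabilizer $P_0'$, and let $F=F_k'$ be its Lagrangian subspace. The homogenized differential operators on $G'/P_0'$ are the reduction of those on $G'$ by $P_0'$. The reduction of $\A_h(E)\otimes D_h(G')$ by $G'$ is $\A_h(E)$. So the source of $\pi$ maps to $(\A_h(E)/\A_h(E)\p_0')^{P_0'}$.

Identify $E$ with $\Hom(V',V)=T^*\Hom(F,V)$, and $\A_h(E)$ with the homogenized differential operators on $\Hom(F,V)$. The nilradical of the stabilizer of $F$ acts by multiplication by the entries of the Gram matrix of a map $F\to V$.

Restrict to the open set $O$ of injective maps. There the Gram map is smooth, and its zero fiber $O_0$ consists of the isotropic embeddings. So the reduction by the nilradical is the sheaf of differential operators on $O_0$. The group $P_0'\cap\GL(F)$ acts freely on $O_0$, with quotient $\hat\Fl(V)$. Reducing by this group, we obtain $\pi$.

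The Weyl symmetrization twists the action of $\mathfrak{gl}(F)$ by $\frac\nu2\tr$. The delta function of the Gram map transforms by $\det^{-(b_k+\epsilon)}$. Hence
$$\pi(\eu_j')=\eu_j+h(\nu/2-b_k-\epsilon)=\eu_j+h(\rho_j-\rho_j').$$
The two gradings differ by the action of the scalars in $\GL(F)$. On the $m$-th component these act with weight $m\sum_jb_j$.

\emph{Step 2.} Let $\Lambda\subset E\times X(V')$ be the zero scheme of the moment map for $G'$. It is a closed subscheme of $E\times\Fl(V')$. We claim that a point $(x,F_\bullet')$, with $x:V'\to V$, is $\Lb$-semistable exactly when $x$ is injective on $F_k'$.

If it is injective, then the products of Pl\"ucker coordinates of the spaces $x(F_j')$ are invariant sections of $\Lb$, and one of them is nonzero.

Otherwise take $0\ne v\in F_k'\cap\ker x$, and an isotropic $v^*$ with $(v,v^*)=1$. Let $g(t)\in G'$ multiply $v$ by $t$ and $v^*$ by $t^{-1}$, and fix their orthogonal complement. As $t\to0$, the map $xg(t)^{-1}$ has a limit. So does the Pl\"ucker vector of each $F_j'\subset v^\perp$, and that of $F_k'$ tends to zero. Thus the point is unstable.

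\emph{Step 3.} The classical version of Step 1 now identifies $\Lambda^{ss}/G'$ with $X(V)$, compatibly with $\Lb$. By Serre's theorems, for $m\gg0$ the $m$-th component of the source of $\pi$, taken modulo $h$, is
$$\Gamma(\Lambda,\Lb^m)^{G'}=\Gamma(\Lambda^{ss},\Lb^m)^{G'}=\Gamma(X(V),\Lb^m).$$
By (\ref{eq:Dm}), $\pi$ is bijective modulo $h$ on this component. The Nakayama lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:GIT}]
An element of $\p^\perp$ maps $F_k^\perp$ into $F_k$, so $\rk e\le2b_k$. Thus $v_i\ge0$, and $\tilde v_i=2b_k$ for all $i\ge1$. Apply Proposition \ref{Prop:flags} $n$ times and then Theorem \ref{Thm:compare}. All the functors involved act on the components separately. We obtain a homomorphism
$$\R(\vv,\dd;\D_\bullet(V_n))\to\Sg:=\Wh_e(\D_\bullet(V))$$
that is bijective for $m\gg0$ and respects $\C[\af^*][h]$. So the two algebras define the same scheme and the same sheaf. The degree shifts cancel in the localizations.

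By (\ref{eq:Dm}), Lemma \ref{Lem:Wh} and flat base change along $G\times S\to\g$, the algebra $\Sg$ has no $h$-torsion, and $\Sg_m/h\Sg_m=\Gamma(\tilde S(e,P),\Lb^m)$ for all $m\ge0$. Hence the scheme is $\tilde S(e,P)$, and the sheaf is flat over $\C[[h]]$.

The map from $\Sg_0$ to the global sections induces the identity of $\C[\tilde S(e,P)]$ modulo $h$. It therefore identifies the $h$-adic completion of $\Sg_0$ with the algebra of global sections. As $\Sg_0=\W^P_{h,\af}$ is non-negatively graded, it is the $\C^\times$-finite part of its completion.
\end{proof}

\subsection{Transfer of ideals}
From now on $h=1$. Let $V,V'$ be any spaces of signs $\epsilon,-\epsilon$ and dimensions $\nu,\nu'$. Put $U=U(\g)$ and $U'=U(\g')$. The Weyl algebra $\A$ of this pair is generated by elements $\x(v,v')$, bilinear in $v\in V$ and $v'\in V'$, with
$$[\x(v,v'),\x(w,w')]=(v,w)(v',w').$$
For a $G'$-stable two-sided ideal $I'\subset U'$, put
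$$\tau(I')=\{u\in U:\Phi(u)\in I'\A\}=\{u\in U:\Phi(u)\in\A I'\}.$$
The two sets agree by (\ref{eq:leftright}). This is the transfer of ideals studied by Protsak, \cite{Pro1}. Since $\Phi(U)=\A^{G'}$, we have $\Theta(U'/I')=U/\tau(I')$.

Let $u\mapsto u^t$ be the anti-automorphism equal to $-1$ on the Lie algebra. The equality of the two sets shows that $\tau(I')^t=\tau(I'^t)$. Also $\Phi(U^G)=\A^{G\times G'}=\Phi(U'^{G'})$. So if $U'^{G'}$ acts on $U'/I'$ by scalars, then $U^G$ acts on $U/\tau(I')$ by scalars.

Let $\Omega=\sum\xi_i\otimes\xi^i\in\End(V)\otimes U$, where the bases of $\g$ are dual for $\frac12\tr$, and put
$$y=\Omega+(\nu-\epsilon)/2.$$
The Casimir element acts on $V$ by $\nu-\epsilon$. Suppose that $L$ has infinitesimal character $\ell$. Then $y$ acts on a submodule of $V\otimes L$ with infinitesimal character $\ell'$ by $\frac12(|\ell'|^2-|\ell|^2)$.

We say that an ideal $I$ \emph{satisfies} a polynomial $p$ if $p(y)\in\End(V)\otimes I$. Statements like the next one appear in \cite{Pro1}, \cite{Pro2}.

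\begin{Lem}\label{Lem:poly}
If $I'$ satisfies $p(z)$, then $\tau(I')$ satisfies $(z-u)p(z)$, where $u=(\nu-\nu'-\epsilon)/2$.
\end{Lem}
\begin{proof}
Take bases of $V'$ with $(f^s,f_r)=\delta_{sr}$. The element $(v,\Omega w)\in\g$ is the operator $z\mapsto(v,z)w-\epsilon(w,z)v$. We have
\begin{equation}\label{eq:quad}
\sum_s\x(v,f_s)\x(w,f^s)=-\epsilon\,\bigl(v,(\Omega+\nu'/2)w\bigr).
\end{equation}
Indeed, both sides have the same commutators with the generators, and the constant term comes from Weyl symmetrization.

Define $X:V\otimes\A\to V'\otimes\A$ by $X(w\otimes a)=\sum_sf_s\otimes\x(w,f^s)a$. Define $X'$ in the opposite direction in the same way. By (\ref{eq:quad}) and its counterpart for $V'$,
$$X'X=-\epsilon(\Omega+\nu'/2),\qquad XX'=\epsilon(\Omega'+\nu/2).$$
Computing $XX'X$ in two ways gives $y'X=-Xy$.

Now work on $V\otimes V\otimes\A$. A subscript $1$ or $2$ indicates that an operator acts on that factor and on $\A$. Let $c$ and $c'$ be the contractions of the first two factors, for $V$ and for $V'$. Let $\hat y$ be the operator $y$ for the $\g$-module $V\otimes\A$ formed by the last two factors.

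Since $X$ and $y$ are maps of $\g$-modules, $y_1X_2=X_2\hat y$, and $\hat y$ commutes with $y_2$. Invariance of the form gives $c\hat y=-cy_2$. By (\ref{eq:quad}), $c'X_1X_2=c(y_2-u)$. Therefore
$$c'p(y_1')X_1X_2=c'X_1X_2\,p(-\hat y)=c\,p(-\hat y)(y_2-u)=c\,p(y_2)(y_2-u).$$
The left side takes values in $I'\A$. So the entries of $p(y)(y-u)$ lie in $\tau(I')$.
\end{proof}

\begin{Lem}\label{Lem:double}
Let $V=F\oplus V''\oplus F^-$, where $F,F^-$ are dual isotropic subspaces orthogonal to $V''$. Let $\p_F\subset\g$ be the stabilizer of $F$. Assume $\nu'\ge\dim F+\dim V''$. Let $I''\subset U''=U(\g(V''))$ be a $G(V'')$-stable ideal. Transfer it first to $V'$ and then to $V$. The resulting ideal $\tau(\tau(I''))$ annihilates
$$U\otimes_{U(\p_F)}(\C_{-\nu'/2}\otimes U''/I''),$$
where $\mathfrak{gl}(F)$ acts on $\C_{-\nu'/2}$ by $-\frac{\nu'}2\tr$.
\end{Lem}
\begin{proof}
Let $\A''$ be the Weyl algebra of the pair $(V'',V')$. Consider the $\A$-$\A''$-bimodule
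$$\mathcal P=\A/\A\x(F,V')=\operatorname{Sym}(F^-\otimes V')\otimes\A''.$$
Apply (\ref{eq:quad}) with $w\in F$. It shows that $\mathfrak{gl}(F)$ acts on the generator of $\mathcal P$ by $-\frac{\nu'}2\tr$, and that the nilradical of $\p_F$ kills it. The algebras $\g(V'')$ and $\g'$ act on the generator through $\A''$. We obtain a map of $U$-$U''$-bimodules
$$U\otimes_{U(\p_F)}(\C_{-\nu'/2}\otimes U'')\to\mathcal P^{G'}.$$
Its associated graded map is that of the fundamental theorems for $\dim F+\dim V''$ vectors in $V'$. So it is bijective.

Hence the module in the lemma is $(\mathcal P/\mathcal PI'')^{G'}$. Its generator is killed by $\tau(I'')$, whose image lies in $\A''I''$. So the generator is killed by $\A\tau(I'')$, and thus by $\tau(\tau(I''))$. The latter is a two-sided ideal, so it kills the whole module.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:zero}}
We will show that the ideal of $U$ produced by the chain $\tilde\vv$ lies in the annihilator of a generalized Verma module, and then that the polynomial relation forces equality. The idea of generating such annihilators by minimal polynomials is due to Oshima, see \cite{OO}.

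We use two known results. First, $U\to D(\Fl^\circ,\Lb_\lambda)$ is surjective for a dominant $\lambda$ and a component $\Fl^\circ$ of $\Fl(V)$, \cite[Theorem 3.8 and Remark 3.9]{BB}. Second, let $M$ be a Verma module with dominant integral highest weight. Then $I\mapsto IM$ is injective on the two-sided ideals that contain the annihilator of $M$ in the center of $U$, \cite[Theorem 4.3]{BG}.

\emph{Step 1.} The assumptions on $\lambda$ give
\begin{equation}\label{eq:big}
\tilde v_{2j-1}=2(\lambda_j+\tilde v_{2j}+a_j-\epsilon)\ge\tilde v_{2j}+a_j.
\end{equation}
The element $e$ lowers a flag with successive quotients of dimensions $a_1,\dots,a_k$, $\tilde v_{2k}$, $a_k,\dots,a_1$. So its Jordan type is dominated by the conjugate of the partition formed by these numbers. In other words, $\dim\ker e^i$ is at least the sum of any $i$ of them. Hence $e^{2k+1}=0$, $\rk e^{2j}\le\tilde v_{2j}$, and $\rk e^{2j-1}\le\tilde v_{2j}+a_j$. Thus $v_i\ge0$.

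Start with the zero ideal for $\tilde V_n=0$, and transfer it along the chain. This gives ideals $I_i\subset U(\g(\tilde V_i))$ that are stable under $u\mapsto u^t$. The ideal $I_{2k}$ is the augmentation ideal. Put $I=I_0$. The reduction attached to $(\tilde\vv,\tilde\dd)$ is $U/I$, and $U^G$ acts on it by scalars. By Theorem \ref{Thm:compare} and Lemma \ref{Lem:Wh}, it remains to prove that $U/I=D(\Fl(V),\Lb_\lambda)$.

\emph{Step 2.} Write $M_P(\cdot)$ for the generalized Verma module induced from a character of $\p$, and put $\rho_P=(\rho_1,\dots,\rho_k)$. Let $\Fl^\circ$ be the component containing the base point, and let $\bar I$ be the kernel of $U\to D(\Fl^\circ,\Lb_\lambda)$.

By (\ref{eq:big}) and repeated use of Lemma \ref{Lem:double}, $I$ annihilates $M_P(-\lambda-2\rho_P)$. This is the module of $\Lb_\lambda$-valued delta functions at the base point. It is faithful over $D(\Fl^\circ,\Lb_\lambda)$, because the stalk of the sheaf of differential operators is a simple ring. Hence $I\subset\bar I$.

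The formal sections of $\Lb_\lambda$ at the base point form the dual of $M_P(\lambda)$, and this module is faithful as well. So
\begin{equation}\label{eq:incl}
I=I^t\subset\bar I^t=\Ann M_P(\lambda).
\end{equation}

\emph{Step 3.} Let $r=\lfloor\nu/2\rfloor$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the standard orthonormal weights. Regard $\lambda$ as a weight of $\g$, and put $\ell=\lambda+\rho$. Then $\ell_1>\dots>\ell_r\ge0$ and $\ell_{b_k}>0$. Write $M(\eta)$ and $L(\eta)$ for the Verma module and the simple module with highest weight $\eta-\rho$.

Apply Lemma \ref{Lem:poly} along the chain, starting with the polynomial $1$ at the first zero space. We find that $I$ satisfies the polynomial $p$ with roots
$$\tfrac12-\ell_{b_j},\qquad \tfrac12+\ell_{b_{j-1}+1}\qquad(1\le j\le k),$$
and with the further root $(\tilde v_{2k}-\epsilon)/2$ if $\tilde v_{2k}>0$. This last root equals $\frac12+\ell_{b_k+1}$ if $b_k<r$, and equals $0$ if $b_k=r$.

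Let $\alpha$ be a simple root of the Levi subalgebra of $\p$. Define $\ell'$ as follows.
\[
\begin{array}{c|c|c}
\alpha&\ell'&\frac12(|\ell'|^2-|\ell|^2)\\ \hline
\varepsilon_i-\varepsilon_{i+1}&\ell+\varepsilon_{i+1}&\frac12+\ell_{i+1}\\
2\varepsilon_r&\ell-\varepsilon_r&-\frac12\\
\varepsilon_{r-1}+\varepsilon_r&\ell-\varepsilon_r&\frac12\\
\varepsilon_r&\ell&0
\end{array}
\]
The number in the last column is never a root of $p$. In the first row this holds because $i+1$ is not of the form $b_j+1$ and all $\ell_{b_j}$ are positive. In the other rows $b_k<r$, and $\ell_r$ equals $1$, $0$, $\frac12$ respectively. There the roots of $p$ are either at most $\frac12-\ell_{b_k}$ or at least $\frac12+\ell_{b_k+1}$, and the number lies strictly between these bounds.

Comparing norms shows that the only weights $\ell'+\beta$ conjugate to $\ell$, with $\beta$ a weight of $V$, are $\ell$ and $s_\alpha\ell$. The Verma filtration of $V\otimes M(\ell')$ then shows that $M(s_\alpha\ell)$ is a quotient of this module. By adjunction,
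$$\Hom(M(\ell'),V\otimes L(s_\alpha\ell))\ne0.$$
So $y$ has an eigenvalue on $V\otimes L(s_\alpha\ell)$ that is not a root of $p$. Hence $I$ does not annihilate $L(s_\alpha\ell)$.

It follows that the submodule $M(s_\alpha\ell)\subset M(\ell)$ has zero image in $M(\ell)/IM(\ell)$, for every such $\alpha$. Together with (\ref{eq:incl}), this gives $M(\ell)/IM(\ell)=M_P(\lambda)$. Let $\mathfrak z$ be the annihilator of $M(\ell)$ in the center of $U$. The theorem of Bernstein and Gelfand yields
\begin{equation}\label{eq:almost}
I+U\mathfrak z=\bar I^t.
\end{equation}

In types $B$ and $C$ the center is $U^G$, so $\mathfrak z\subset I$. Then $I=I^t=\bar I$, and the proof is complete in these types.

\emph{Step 4.} In type $D$ the center is $U^G\oplus U^G\Pf$. Here $\Pf$ acts on $M(\eta)$ by $\eta_1\cdots\eta_r$, and it transforms under $G$ by the determinant. Put $c=\ell_1\cdots\ell_r$. Then $\Pf^2-c^2\in I$, and (\ref{eq:almost}) reads $I+U(\Pf-c)=\bar I^t$.

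If $\nu=2b_k$, then $c\ne0$. So $I$ is the intersection of the coprime ideals $\bar I^t$ and $g\bar I^t$, where $g\in G$ has determinant $-1$. Applying $u\mapsto u^t$, we get $U/I=U/\bar I\times U/g\bar I=D(\Fl(V),\Lb_\lambda)$.

Otherwise $\tilde v_{2k}\ge4$. Then $\ell_{r-1}=1$, $\ell_r=0$ and $c=0$, and we must show that $\Pf\in I$. Let $\Delta$ be the coproduct, and put
$$\Pi=\Delta(\Pf)-1\otimes\Pf\in\End(V)\otimes U.$$
For a finite dimensional $L(\eta)$, consider the summand $L(\eta\pm\varepsilon_i)$ of $V\otimes L(\eta)$. There $\Pi$ acts by $\pm\prod_{j\ne i}\eta_j$, and $y-\frac12$ acts by $\pm\eta_i$. Hence
$$(y-\tfrac12)\Pi=1\otimes\Pf.$$
The element $\tr_V\Pi\in U$ transforms by the determinant and has order less than $r$. So it is zero.

By Step 3, $\frac12$ is not a root of $p$. Choose a polynomial $q$ with $(z-\frac12)q(z)\equiv1$ modulo $p$. Then $\Pi\equiv q(y)\Pf$ modulo $\End(V)\otimes I$. Taking traces, we get $c_1\Pf\in I$, where $c_1$ is the scalar by which $\tr_Vq(y)\in U^G$ acts on $U/I$. It remains to see that $c_1\ne0$.

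Let $d(\eta)$ be the Weyl dimension polynomial. It is a multiple of $\prod_{i<j}(\eta_i^2-\eta_j^2)$. The ideal $I$ kills the finite dimensional module $L(\ell)$. Taking the trace of $q(y)$ on $V\otimes L(\ell)$ gives
$$c_1d(\ell)=\sum_{i<r}\frac{d(\ell+\varepsilon_i)-d(\ell-\varepsilon_i)}{\ell_i}.$$
In the same way, $\tr_V\Pi=0$ gives the identity
$$\sum_{i\le r}\frac{d(\eta+\varepsilon_i)-d(\eta-\varepsilon_i)}{\eta_i}=0$$
for a Zariski dense set of $\eta$, and hence for all $\eta$ with nonzero coordinates. Let $\eta$ tend to $\ell$. Since $d$ is even in $\eta_r$, we obtain
$$c_1d(\ell)=-2\,\frac{\partial d}{\partial\eta_r}(\ell+\varepsilon_r).$$
Exactly one factor of $d$ vanishes at $\ell+\varepsilon_r$, namely $\eta_{r-1}^2-\eta_r^2$, and it has a simple zero in $\eta_r$. So $c_1\ne0$ and $\Pf\in I$. Thus $I=\bar I$, which completes the proof of Theorem \ref{Thm:zero}. \qed

\begin{thebibliography}{LPTTW}
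\bibitem[BG]{BG} J. Bernstein, S. Gelfand. \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}. Compositio Math. 41 (1980), 245--285.
\bibitem[BL]{BL} R. Bezrukavnikov, I. Losev. \emph{Etingof's conjecture for quantized quiver varieties}. arXiv:1309.1716.
\bibitem[BB]{BB} W. Borho, J.-L. Brylinski. \emph{Differential operators on homogeneous spaces I}. Invent. Math. 69 (1982), 437--476.
\bibitem[Br]{Br} R. Brylinski. \emph{Dixmier algebras for classical complex nilpotent orbits via Kraft--Procesi models I}. arXiv:math/0201103.
\bibitem[CHK]{CHK} S. Cabrera, A. Hanany, R. Kalveks. \emph{Quiver theories and formulae for Slodowy slices of classical algebras}. Nuclear Phys. B 939 (2019).
\bibitem[CM]{CM} D. Collingwood, W. McGovern. \emph{Nilpotent orbits in semisimple Lie algebras}. Van Nostrand Reinhold, 1993.
\bibitem[GG]{GG} W.L. Gan, V. Ginzburg. \emph{Quantization of Slodowy slices}. IMRN (2002), no. 5, 243--255.
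\bibitem[Gi]{Gi} V. Ginzburg. \emph{Harish-Chandra bimodules for quantized Slodowy slices}. Represent. Theory 13 (2009), 236--271.
\bibitem[GZ]{GZ} R. Gomez, C.-B. Zhu. \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}. Geom. Funct. Anal. 24 (2014), 796--853.
\bibitem[GW]{GW} R. Goodman, N. Wallach. \emph{Symmetry, representations, and invariants}. Springer, 2009.
\bibitem[HR]{HR} \emph{Higher rank triangle parts in bow varieties}. Preprint, arXiv:2612.40060.
\bibitem[KP]{KP} H. Kraft, C. Procesi. \emph{On the geometry of conjugacy classes in classical groups}. Comment. Math. Helv. 57 (1982), 539--602.
\bibitem[Ku]{Ku} S. Kudla. \emph{On the local theta-correspondence}. Invent. Math. 83 (1986), 229--255.
\bibitem[Li]{Li} Y. Li. \emph{Quiver varieties and symmetric pairs}. arXiv:1801.06071.
\bibitem[Lo]{Lo} I. Losev. \emph{Isomorphisms of quantizations via quantization of resolutions}. Adv. Math. 231 (2012), 1216--1270; arXiv:1010.3182.
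\bibitem[LPTTW]{LPTTW} K. Lu, Y.-N. Peng, L. Tappeiner, L. Topley, W. Wang. \emph{Shifted twisted Yangians and finite W-algebras of classical type}. arXiv:2505.03316.
\bibitem[Lu]{Lu} D. Luna. \emph{Slices \'etales}. M\'em. Soc. Math. France 33 (1973), 81--105.
\bibitem[Ma]{Ma} A. Maffei. \emph{Quiver varieties of type A}. Comment. Math. Helv. 80 (2005), 1--27.
\bibitem[NT]{NT} H. Nakajima, Y. Takayama. \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A}. Selecta Math. 23 (2017), 2553--2633.
\bibitem[OO]{OO} H. Oda, T. Oshima. \emph{Minimal polynomials and annihilators of generalized Verma modules of the scalar type}. arXiv:math/0411006.
\bibitem[Pr]{Pr} A. Premet. \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}. J. Eur. Math. Soc. 9 (2007), 487--543.
\bibitem[Pro1]{Pro1} V. Protsak. \emph{Transfer of ideals and quantization of small nilpotent orbits}. arXiv:0802.1952.
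\bibitem[Pro2]{Pro2} V. Protsak. \emph{Minimal polynomials of simple highest weight modules over classical Lie algebras}. arXiv:1311.3992.
\bibitem[Zh]{Zh} Y. Zhou. \emph{On the reducedness of quiver schemes}. arXiv:2201.09838.
\bibitem[Zhu]{Zhu} C.-B. Zhu. \emph{Local theta correspondence and nilpotent invariants}. arXiv:1802.01774.
\end{thebibliography}
\end{document}
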